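\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\LO}{\mathrm{LO}_{\psi,\chi}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Poles of Eisenstein series and theta lifts: the exact range]{The exact range in which poles of Eisenstein series detect theta lifts for unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
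Let $\sigma$ be a cuspidal automorphic representation of a unitary group in $n$ variables and let $\chi$ be a conjugate self-dual character. For every $a\ge1$ we show that the lowest occurrence of theta lifts of $\sigma$ gives all poles of the Eisenstein series attached to $(\chi\circ\det_a)\otimes\sigma$ in the region $\Re s>0$, $\Re s\ge\min\{n/4,(n-a)/2\}$. The description fails at every smaller positive half-integer. In particular, the equivalence between maximal pole and lowest occurrence stated in the literature for $a=1$ is false for every $n\ge3$. We prove a dichotomy which replaces it.
\end{abstract}
\maketitle

\section*{Introduction}

Two kinds of analytic objects have been used to decide whether a global theta lift vanishes: standard $L$-functions and Eisenstein series. This paper determines, for unitary groups, the exact range in which poles of Eisenstein series serve this purpose.

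Let $E/F$ be a quadratic extension of number fields, $X$ a skew-Hermitian space of dimension $n$ over $E$, and $\sigma$ a cuspidal representation of its unitary group $G(X)$. Fix a conjugate self-dual character $\chi$. The lowest occurrence index $\LO(\sigma)$ is the least dimension of a Hermitian space $Y$ such that $\sigma$ has a non-zero theta lift to $G(Y)$ with respect to $\chi$. The Rallis inner product formula \cite{KR,GQT,Yam} relates this index to the complete $L$-function $L(z,\sigma\times\chi^{-1})$, ramified factors included.

M\oe glin \cite{Moe97}, working with orthogonal and symplectic groups, used Eisenstein series instead; see also \cite{GJS}. Let $X_a$ be the sum of $X$ and $a$ hyperbolic planes, and let $E_a(g,f_s)$ be the Eisenstein series on $G(X_a)$ induced from the representation $\chi(\det)|\det|^s\otimes\sigma$ of $\GL_a(\A_E)\times G(X)(\A)$. Building on Jiang--Wu \cite{JW}, the main theorem of Wu \cite[Cor.~3.7]{Wu} asserts that
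\begin{equation}\label{eq:wu}
s_0\text{ is the maximal pole of }E_1\iff \LO(\sigma)=n+1-2s_0 .
\end{equation}
We read this for $s_0>0$.

The implication from left to right is false. Take $E=\QQ(\sqrt{-7})$, $X$ definite of dimension $3$, $\sigma$ trivial and $\chi=\xi^{-1}$, where $\xi$ is the unitary Hecke character of the CM newform of weight $4$ and level $49$. The root number of $\xi$ is $-1$. The constant term of $E_1$ involves
\[
\frac{L^S(s-1,\xi)}{L^S(s+2,\xi)}\cdot\frac{\zeta^S(2s)}{\zeta^S(2s+1)},
\]
which produces a pole at $s=\half$. On the other hand,
\[
L^S(z,\sigma\times\chi^{-1})=L^S(z-1,\xi)L^S(z,\xi)L^S(z+1,\xi)
\]
is entire and vanishes at $z=\half$. The Rallis inner product formula then excludes every theta lift with $\dim Y\le3$. The details are in Sec.~\ref{sec:opt}.

The error lies in \cite[Prop.~2.1]{JW}, which asserts that the maximal pole of $E_1$ propagates to every $E_a$. Its proof treats a holomorphic intertwining operator as invertible. In the example, with $a=2$, that operator carries the factor $L(\half,\xi)=0$. The period computations of \cite{Wu} do not use this proposition, but the proofs of both implications in \eqref{eq:wu} do.

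Our main theorem gives the correct range, and it treats all $a$ and all poles. Put
\[
s(n,a)=\min\Big\{\frac n4,\ \frac{n-a}2\Big\}.
\]

\begin{thm}[Thms.~\ref{thm:main} and \ref{thm:opt}]\label{thm:A}
Let $n,a\ge1$.
\begin{enumerate}
\item Let $\sigma$ be any cuspidal representation of $G(X)(\A)$. A complex number $s_0$ with $\Re s_0>0$ and $\Re s_0\ge s(n,a)$ is a pole of $E_a$ if and only if
\[
s_0=\half\big(n+a-\LO(\sigma)\big)-r\quad\text{for some } r\in\{0,1,\dots,a-1\}.
\]
These poles are simple.
\item For every $s_0\in\half\ZZ$ with $0<s_0<s(n,a)$, there are $X$, $\chi$ and $\sigma$ over $\QQ(\sqrt{-7})/\QQ$ such that $s_0$ is a pole of $E_a$ and $\LO(\sigma)>n+a-2s_0$.
\end{enumerate}
\end{thm}

For $a\ge n$, part (1) covers the whole right half-plane. For $a\ge n+2$ it recovers $\LO(\sigma)$ for every $\sigma$, including those with $\LO(\sigma)>n$, which no positive $s_0$ in \eqref{eq:wu} can reach. For $a=1$ we also describe what happens below the bound.

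\begin{thm}[Cor.~\ref{cor:dich} and Thm.~\ref{thm:opt}]\label{thm:B}
Let $s_0>0$.
\begin{enumerate}
\item If $\LO(\sigma)=n+1-2s_0$, then $s_0$ is the maximal pole of $E_1$.
\item If $s_0$ is the maximal pole of $E_1$, then either $\LO(\sigma)=n+1-2s_0$, or else $s_0<n/4$ and $\LO(\sigma)\ge n+1+2s_0$.
\item The second alternative occurs for every $n$ and every $s_0\in\half\ZZ$ with $0<s_0<n/4$.
\end{enumerate}
\end{thm}

A further example, in Sec.~\ref{sec:local}, attains the bound $n+1+2s_0$. It involves no central $L$-value of a cusp form on a general linear group, so assuming that such values are non-zero does not repair \eqref{eq:wu}. We do not list all the poles below $s(n,a)$.

The comparison of $E_a$ with a Siegel Eisenstein series is due to M\oe glin \cite{Moe97}, and it was carried over to unitary groups in \cite{JW}. In those works $a$ is taken large. We keep $a$ fixed and show that the comparison works whenever one value of the partial $L$-function is non-zero. We control that value through Arthur parameters. The effect of taking a residue on the parameter goes back to M\oe glin \cite{Moe08}, and large $(\chi,b)$-factors were used to produce theta lifts in \cite{BMM}. Our examples are lifts in the stable range, in the manner of Howe and Piatetski-Shapiro \cite{HPS}.

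The existence of Arthur parameters (Thm.~\ref{thm:arthur}) rests on Mok's classification. It therefore shares the foundations of that work, notably the twisted weighted fundamental lemma; see \cite{AGIKMS,Hal} for recent work on these. The following statements do not use it: Thm.~\ref{thm:A}(2), Thm.~\ref{thm:B}(3), the `if' part of Thm.~\ref{thm:A}(1), and all of Thm.~\ref{thm:A}(1) for $\Re s_0>(n-a)/2$.

The paper is arranged as follows. Sec.~\ref{sec:not} fixes notation and draws three consequences from the constant term of $E_a$. Sec.~\ref{sec:known} states the results we quote. The main results are derived in Sec.~\ref{sec:main} from two propositions, which are proved in Sec.~\ref{sec:pull}. The examples occupy Sec.~\ref{sec:opt}.

\section{Notation and Preliminary}\label{sec:not}

We mostly follow \cite{Wu}. Write $\A=\A_F$, let $|\ |$ be the absolute value of $\A_E$, and let $\varepsilon$ be the quadratic character attached to $E/F$. The Hecke character $\chi$ of $E$ satisfies $\chi|_{\A^\times}=\varepsilon^{\epsilon_\chi}$ with $\epsilon_\chi\in\{0,1\}$. Scaling by a traceless element interchanges Hermitian and skew-Hermitian spaces, so every statement applies to both.

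Write $X_a=\ell_a^+\oplus X\oplus\ell_a^-$. The stabiliser of $\ell_a^-$ is $Q_a=M_aN_a$, where $M_a\cong R_{E/F}\GL_a\times G(X)$, and $m_a(t)$ denotes the element of $M_a$ given by $t\in R_{E/F}\GL_a$. Let $B_a\subset Q_a$ be the standard parabolic subgroup with Levi subgroup $(R_{E/F}\GL_1)^a\times G(X)$.

Throughout, $\sigma$ is an irreducible cuspidal automorphic representation of $G(X)(\A)$. The letter $S$ denotes a finite set of places containing the archimedean places and those where the data ramify. The $L$-function $L^S(z,\sigma\times\chi^{-1})$ is defined through the standard base change of Satake parameters.

\subsection{Eisenstein Series}

Let $\cA_a(s,\chi,\sigma)$ be the normalised induction of $\chi(\det)|\det|^s\otimes\sigma$ from $Q_a(\A)$; here $\rho_{Q_a}=(n+a)/2$. For a section $f_s$ put
\[
E_a(g,f_s)=\sum_{\gamma\in Q_a(F)\backslash G(X_a)(F)}f_s(\gamma g).
\]
We call $s_0$ a \emph{pole of $E_a$} if it is a pole of $E_a(g,f_s)$ for some section holomorphic at $s_0$. We allow smooth sections. The continued Eisenstein series depends continuously on the section \cite{Lap}, so $K$-finite sections already give the same poles with the same orders.

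For $a=1$ the inducing datum is cuspidal. The poles with $\Re s>0$ are then real and simple, they are the poles of the intertwining operator $M(s)$, and the residues are square-integrable \cite[IV.1.11, IV.3.11]{MW}.

Put
\[
z_i=s-\half(a+1)+i\qquad(1\le i\le a).
\]
A function has \emph{exponent} $(\lambda_1,\dots,\lambda_a)$ if $(\A_E^\times)^a$ acts on it from the left by $\delta_{B_a}^{1/2}\prod_i\chi(t_i)|t_i|^{\lambda_i}$. Thus $f_s$ has exponent $(z_1,\dots,z_a)$. The series $E_a$ is concentrated on $B_a$, so its poles are those of its constant term
\begin{equation}\label{eq:ct}
E_a(\cdot,f_s)_{B_a}=\sum_w M(w,s)f_s .
\end{equation}
The exponents of the $2^a$ terms are the shuffles of
\begin{equation}\label{eq:shuffle}
(z_1,\dots,z_{a-j})\quad\text{and}\quad(-z_a,\dots,-z_{a-j+1}),\qquad 0\le j\le a.
\end{equation}
See \cite[I.4.10, II.1.7]{MW}. Suppose the terms are divided into two groups with no exponent in common at $s_0$. Then either group can be extracted from \eqref{eq:ct} by a finite linear combination of left translations, with coefficients meromorphic in $s$ and holomorphic at $s_0$.

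By the Gindikin--Karpelevich formula, the unramified factor of the longest intertwining operator in \eqref{eq:ct} is
\[
c_a^S(s)=\prod_{i=1}^a c^S(z_i)\prod_{i<j}\frac{\zeta_E^S(z_i+z_j)}{\zeta_E^S(z_i+z_j+1)},
\]
where
\[
c^S(z)=\frac{L^S(z,\sigma\times\chi^{-1})}{L^S(z+1,\sigma\times\chi^{-1})}\cdot
\frac{L^S(2z,\varepsilon^{n+\epsilon_\chi})}{L^S(2z+1,\varepsilon^{n+\epsilon_\chi})}.
\]

\begin{lemma}\label{lem:ct}\leavevmode
\begin{enumerate}
\item If $c_a^S$ has a pole of order $k$ at $s_0$, then $E_a$ has a pole of order at least $k$ there.
\item If $a\ge2$, $s_0\ne0$ and $s_0+\half$ is a pole of $E_{a-1}$, then $s_0$ is a pole of $E_a$.
\item If $s_0$ is a pole of $E_a$ and $\Re s_0>(a-1)/2$, then one of the numbers $z_i$, evaluated at $s_0$, is a pole of $E_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $f_s$ spherical outside $S$. For $v\in S$ let $f_{v,s}$ be supported on the open cell $Q_aw_0N_a$, with $f_{v,s}(w_0x)=\phi_v(x)u_v$ for $x\in N_a(F_v)$. Here $0\ne u_v\in\sigma_v$, and $\phi_v$ is a test function of integral $1$. Only the open cell contributes to the constant term along $Q_a$ at points of $G(X)(\A)$. The result is $c_a^S(s)$ times a fixed non-zero vector of $\sigma$.

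(2) The first coordinate of a shuffle \eqref{eq:shuffle} is $z_1$ or $-z_a$, and these differ by $2s$. So the terms beginning with $z_1$ can be extracted. On $G(X_{a-1})(\A)$ their sum is the constant term of the series $E_{a-1}$ formed with the restriction of $f_s$. This restriction is a section of $\cA_{a-1}(s+\half,\chi,\sigma)$, and every such section arises in this way.

(3) Each $M(w,s)$ is a product of operators induced from $M(z_i)$ and of $\GL_2$ operators with parameters $z_i+z_j$, $i<j$. The latter converge absolutely near $s_0$, because $\Re(z_i+z_j)>1$.
\end{proof}

\subsection{Theta correspondence and lowest occurrence}

Fix an additive character $\psi$. Let $Y$ be a Hermitian space with $\dim Y\equiv\epsilon_\chi\pmod 2$. Let $\theta_{X,Y}(g,y,\phi)$ be the theta series formed with the splitting characters $\chi$ over $G(X)$ and $\chi_2$ over $G(Y)$, where $\epsilon_{\chi_2}\equiv n\pmod2$. The theta lift $\theta_X^Y(\sigma)$ is spanned by the functions
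\[
\theta_X^Y(y,\varphi,\phi)=\int_{[G(X)]}\theta_{X,Y}(g,y,\phi)\overline{\varphi(g)}\,dg,\qquad\varphi\in\sigma .
\]
The index $\LO(\sigma)$ is the least $\dim Y$ with $\theta_X^Y(\sigma)\ne0$. By \cite{Ral}, the first non-zero lift in a Witt tower is cuspidal, and the lift is non-zero once the Witt index of $Y$ is at least $n$. In particular $\LO(\sigma)\le2n+1$.

\section{Some relevant results on theta lifts and parameters}\label{sec:known}

We begin with the Siegel--Weil formula. Let $X^\square$ be a split skew-Hermitian space of dimension $2N$. Let $E^P(g,\Phi_s)$ be the Eisenstein series on $G(X^\square)$ induced from the character $\chi(\det)|\det|^s$ of a Siegel parabolic subgroup $P$.

\begin{thm}[{\cite{Tan,Ich}; see also \cite[Secs.~6--7]{GQT}}]\label{thm:sw}
In $\Re s>0$ the poles of $E^P$ are simple. They lie at the points $(N-m)/2$ with $m\in\epsilon_\chi+2\ZZ_{\ge0}$. At such a point, the residues of $K$-finite sections span the same space as the regularised theta integrals
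\[
g\longmapsto\int_{[G(Y)]}\theta_{X^\square,Y}(g,y,\omega(\alpha)\phi)\,dy,
\]
where $Y$ runs over all Hermitian spaces of dimension $m$ and $\phi$ is $K$-finite.
\end{thm}

Here $\omega$ is the Weil representation with trivial splitting character over $G(Y)$. The element $\alpha$ is a Hecke operator of $G(Y)$ at a finite place which fixes the constants. It makes the integrand rapidly decreasing in $y$, with bounds of moderate growth in $g$.

Next, let $L(z,\sigma\times\chi^{-1})$ be the complete $L$-function of the doubling method. Its local factor is the product of the Godement--Jacquet factors of the general linear part of the Langlands data of $\sigma_v$ and of its dual, times the factor of the tempered part. The factor of a tempered representation is holomorphic for $\Re z>0$ \cite{Yam}.

\begin{thm}[{\cite[Secs.~9--10]{Yam}, \cite[Thm.~1.3]{GQT}}]\label{thm:rallis}
Let $m=\LO(\sigma)\le2n$ and $z=\half(|n-m|+1)$. If $m<n$, then $L(\cdot,\sigma\times\chi^{-1})$ has a pole at $z$. If $m\ge n$, it does not vanish at $z$.
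\end{thm}

For $b\ge0$ put $J_b=\{\frac{1-b}2,\frac{3-b}2,\dots,\frac{b-1}2\}$, a set with $b$ elements. For a unitary cuspidal representation $\tau$ of a general linear group over $E$, the symbol $(\tau,b)$ stands for $\boxplus_{j\in J_b}\tau|\det|^j$. A representation $\pi$ of a unitary group \emph{has parameter} $\Psi_\pi=\boxplus_i(\tau_i,b_i)$ if the base change of $\pi$ has the same Satake parameters as this sum at almost all places. By \cite{JS2}, the Satake parameters determine the cuspidal constituents of an isobaric sum. So $\Psi_\pi$ is unique when it exists.

\begin{thm}[{\cite{Mok}, \cite[Thm.~2.1]{CZ}}]\label{thm:arthur}
Every irreducible representation $\pi$ in the discrete spectrum of a unitary group in $N$ variables has a parameter. Its factors $(\tau_i,b_i)$ are pairwise distinct. If $(\chi,b)$ is one of them, then $b\equiv N+\epsilon_\chi\pmod 2$.
\end{thm}

Finally we recall two consequences of the local theory \cite{Kud,MVW,Min}. Let $\pi$ and $\pi'$ be cuspidal representations which correspond under the theta correspondence. Let their spaces have dimensions $N\ge N'$, and let $\mu$ and $\mu'$ be the respective splitting characters. Then the Satake parameters satisfy
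\begin{equation}\label{eq:unr}
\mu^{-1}\Psi_\pi=\mu'^{-1}\Psi_{\pi'}\boxplus(1,N-N').
\end{equation}
At every finite place, up to duals and unitary twists, the general linear parts of the cuspidal supports of $\pi_v$ and $\pi'_v$ differ only by characters $|\ |^j$ with $j\in\half(N-N'-1)+\ZZ$. If $N'\le1$, only $j\in J_{N-N'}$ occur.

\section{Arthur Parameters and Main Results}\label{sec:main}

This section uses Props.~\ref{prop:down} and \ref{prop:up} below, whose proofs are independent of it. The first passes from a pole to a theta lift, provided that a certain $L$-value is non-zero. The second passes from the lowest occurrence to a square-integrable residue.

We compute with formal sums of factors, using the conventions $(\chi,0)=0$ and $(\chi,-b)=-(\chi,b)$.

\begin{lemma}\label{lem:res}
Let $s_0>0$. Suppose that for some section holomorphic at $s_0$, the series $E_a(g,f_s)$ has a simple pole at $s_0$ with square-integrable residue. Then $2s_0\in\ZZ$, and the discrete spectrum of $G(X_a)$ contains a representation with parameter
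\begin{equation}\label{eq:par}
\Psi_\sigma+(\chi,2s_0+a)-(\chi,2s_0-a).
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi$ be an irreducible constituent of the representation generated by the residue. Its Satake parameters are those of $\cA_a(s_0,\chi,\sigma)$. So its isobaric sum is that of $\sigma$ with the characters $\chi|\ |^{\pm z_i}$ added. By Thm.~\ref{thm:arthur}, the $z_i$ lie in $\half\ZZ$. If $2s_0\ge a$, the multiset $\{\pm z_i\}$ is $J_{2s_0+a}\setminus J_{2s_0-a}$. Otherwise it is the multiset union of $J_{2s_0+a}$ and $J_{a-2s_0}$.
\end{proof}

\begin{prop}\label{prop:par}
Put $m=\LO(\sigma)$.
\begin{enumerate}
\item If $z>0$ is a pole of $E_1$, then $2z$ is an integer congruent to $n+1-m$ modulo $2$. If moreover $z>\half$, then $(\chi,2z-1)$ is a factor of $\Psi_\sigma$.
\item If $m<n$, then $(\chi,n-m)$ is a factor of $\Psi_\sigma$.
\item Every factor $(\chi,b)$ of $\Psi_\sigma$ satisfies $b<|n+1-m|$.
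\item Every positive pole $z$ of $E_1$ satisfies $2z\le|n+1-m|$.
\end{enumerate}
\end{prop}

\begin{proof}
By Thm.~\ref{thm:arthur}, all multiplicities in \eqref{eq:par} are $0$ or $1$.

(1) Apply Lemma~\ref{lem:res} with $a=1$. The factor $(\chi,2z+1)$ occurs in \eqref{eq:par}, which gives the congruence. The factor that is subtracted must occur in $\Psi_\sigma$.

(2) Let $a\ge1$ and $a>m-n$. By Prop.~\ref{prop:up}, Lemma~\ref{lem:res} applies at $s_0=(n+a-m)/2$. It gives the parameter
\begin{equation}\label{eq:par2}
\Psi_\sigma+(\chi,n-m+2a)-(\chi,n-m).
\end{equation}
If $m<n$, the last factor must occur in $\Psi_\sigma$.

(3) Suppose $b\ge|n+1-m|$. We have $b\equiv n-m\pmod2$. Hence either $b=n-m+2a$ for some $a$ as in (2), or $m>n$ and $b=m-n$. In both cases $(\chi,b)$ occurs twice in \eqref{eq:par2}, which is impossible.

(4) For $z>\half$ this follows from (1) and (3). For $z=\half$, part (1) shows that $n+1-m$ is odd.
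\end{proof}

Write $\Psi_\sigma=\boxplus_i(\tau_i,b_i)$ and $b(\sigma)=\max_ib_i$. The next theorem contains Thm.~\ref{thm:A}(1), together with a bound adapted to $\sigma$. If $\Psi_\sigma$ is generic, or more generally if $b(\sigma)\le a$, it covers the whole right half-plane.

\begin{thm}\label{thm:main}
Let $\Re s_0>0$. Assume that $\Re s_0\ge s(n,a)$ or that $\Re s_0\ge(b(\sigma)-a)/2$. Then $s_0$ is a pole of $E_a$ if and only if
\begin{equation}\label{eq:list}
n+a-2s_0=\LO(\sigma)+2r\quad\text{for some } r\in\{0,\dots,a-1\}.
\end{equation}
Such a pole is simple.
\end{thm}

\begin{proof}
Assume \eqref{eq:list}. Then $s_0+r/2=\half(n+(a-r)-\LO(\sigma))$ is positive, so it is a pole of $E_{a-r}$ by Prop.~\ref{prop:up}. Applying Lemma~\ref{lem:ct}(2) $r$ times shows that $s_0$ is a pole of $E_a$. This direction needs no bound on $s_0$ other than $s_0>0$.

Conversely, let $s_0$ be a pole. We first show that
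\begin{equation}\label{eq:b}
b(\sigma)\le 2\Re s_0+a.
\end{equation}
Since $b(\sigma)\le n$, the only case to consider is $n/4\le\Re s_0<(n-a)/2$. Then $a<n/2\le2\Re s_0$, so $\Re z_1>\half$. By Lemma~\ref{lem:ct}(3), some $z_i$ is a pole of $E_1$. Thus $s_0$ is real, and by Prop.~\ref{prop:par}(1) the parameter $\Psi_\sigma$ has the factor $(\chi,2z_i-1)$, where
\[
2s_0-a\le 2z_i-1<2s_0+a .
\]
The total dimension of $\Psi_\sigma$ is $n$, and $n\le4s_0$. So every other factor $(\tau,b)$ has $b\le n-(2s_0-a)\le2s_0+a$. This proves \eqref{eq:b}.

Put $z_0=s_0+(a+1)/2$. For large $S$ we have
\[
L^S(z,\sigma\times\chi^{-1})=\prod_i\prod_{j\in J_{b_i}}L^S(z+j,\tau_i\times\chi^{-1}).
\]
By \eqref{eq:b}, every argument $z_0+j$ has real part at least $1$. Hence no factor vanishes at $z_0$ \cite{JS1,JS2}. Prop.~\ref{prop:down} now shows that the pole is simple, that $n+a-2s_0=\LO(\sigma)+2r$ with $r\in\ZZ_{\ge0}$, and that $L^S(z,\sigma\times\chi^{-1})$ is finite at $z_0$ for large $S$.

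Suppose that $r\ge a$. Then $n-\LO(\sigma)\ge2s_0+a\ge b(\sigma)$. By Prop.~\ref{prop:par}(2), both inequalities are equalities and $(\chi,2s_0+a)$ is a factor of $\Psi_\sigma$. This factor contributes the pole of $\zeta_E^S$ at $1$ to the product at $z_0$, a contradiction.
\end{proof}

\begin{rmk}\label{rmk:uncond}
For $\Re s_0>(n-a)/2$, Thm.~\ref{thm:arthur} is not needed. The Satake parameters of $\sigma$ are bounded by those of the trivial representation, so the Euler product converges absolutely at $z_0$ and Prop.~\ref{prop:down} applies. The inequality $r<a$ is automatic, because $n+a-2s_0<2a$.
\end{rmk}

\begin{cor}
Let $s_0>0$ and $s_0\ge s(n,a)$. Then $s_0$ is the maximal pole of $E_a$ if and only if $\LO(\sigma)=n+a-2s_0$. If $a\ge n+2$, the maximal pole of $E_a$ is $\half(n+a-\LO(\sigma))$ for every $\sigma$.
\end{cor}

\begin{proof}
The first assertion is immediate from Thm.~\ref{thm:main}. For the second, note that $\LO(\sigma)\le2n+1<n+a$.
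\end{proof}

\begin{cor}\label{cor:dich}
Let $s_0>0$. If $\LO(\sigma)=n+1-2s_0$, then $s_0$ is the maximal pole of $E_1$. Conversely, if $s_0$ is the maximal pole of $E_1$, then either $\LO(\sigma)=n+1-2s_0$, or $s_0<n/4$ and $\LO(\sigma)\ge n+1+2s_0$.
\end{cor}

\begin{proof}
In the first assertion, $s_0$ is a pole by Prop.~\ref{prop:up}, and it is maximal by Prop.~\ref{prop:par}(4).

Now let $s_0$ be the maximal pole. If $\LO(\sigma)\le n$, the first assertion gives $\LO(\sigma)=n+1-2s_0$. If $\LO(\sigma)>n$, then Prop.~\ref{prop:par}(4) gives $\LO(\sigma)\ge n+1+2s_0$, and Thm.~\ref{thm:main} forces $s_0<n/4$.
\end{proof}

\section{Computation of Pullbacks of Siegel Eisenstein Series}\label{sec:pull}

Let $X^-$ be $X$ with the form negated, and put $X^\square=X_a\oplus X^-$. Let $P$ be the stabiliser of the sum of $\ell_a^-$ and the diagonal of $X\oplus X^-$. The intersection of $P$ with $G(X_a)\times G(X)$ is the group $R$ of pairs $(q,h_q)$, where $q\in Q_a$ and $h_q$ is its image in $G(X)$. For $\varphi\in\sigma$ set
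\begin{align*}
Z(g,\Phi_s,\varphi)&=\int_{[G(X)]}E^P((g,h),\Phi_s)\,\varphi(h)\chi^{-1}(\det h)\,dh,\\
f_s^{\Phi,\varphi}(g)&=\int_{G(X)(\A)}\Phi_s((g,h))\,\varphi(h)\chi^{-1}(\det h)\,dh.
\end{align*}
For $\Re s$ large, $f_s^{\Phi,\varphi}$ lies in $\cA_a(s,\chi,\sigma)$ and
\begin{equation}\label{eq:pull}
Z(g,\Phi_s,\varphi)=E_a(g,f_s^{\Phi,\varphi}).
\end{equation}
This is the usual unfolding, in which the non-open orbits vanish by cuspidality; see \cite{Moe97} and \cite[Prop.~2.3]{JW}. It does not depend on \cite[Prop.~2.1]{JW}.

The theta series of $X^\square$ restricts according to
\[
\theta_{X^\square,Y}((g,h),y,\phi_1\otimes\overline{\phi_2})=\theta_{X_a,Y}(g,y,\phi_1)\,\chi(\det h)\,\overline{\theta_{X,Y}(h,y,\phi_2)} .
\]
By Thm.~\ref{thm:sw} and Fubini's theorem, the residues of $Z$ at $s=(n+a-m)/2>0$, for $K$-finite data, span the same space as the functions
\begin{equation}\label{eq:resZ}
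g\longmapsto\int_{[G(Y)]}\alpha\Big(\theta_{X_a,Y}(g,\cdot\,,\phi_1)\,\overline{\theta_X^Y(\cdot\,,\varphi,\phi_2)}\Big)(y)\,dy,\qquad\dim Y=m .
\end{equation}

\subsection{From poles to theta lifts}

\begin{prop}\label{prop:down}
Let $s_0$ be a pole of $E_a$ with $\Re s_0>0$, and put $z_0=s_0+(a+1)/2$. Assume that for all large $S$ the function $L^S(z,\sigma\times\chi^{-1})$ has no zero at $z_0$. Then the pole is simple, this function is finite at $z_0$ for all large $S$, and
\[
n+a-2s_0\in\LO(\sigma)+2\ZZ_{\ge0}.
\]
\end{prop}

\begin{proof}
Let $f_s=\otimes_vf_{v,s}$ be a $K$-finite holomorphic section for which $E_a(g,f_s)$ has a pole at $s_0$. Let $S$ be any large set outside which $f_s$ is spherical. We express $f_s$ through sections $f_s^{\Phi,\varphi}$, one place at a time.

For $v\notin S$ take spherical data. The restriction of $\Phi_{v,s}$ to $G(X\oplus X^-)$ is the spherical section with parameter $s+a/2$. By the unramified doubling computation \cite[Thm.~3.1]{Li}, the places outside $S$ contribute the spherical section times
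\[
\frac{L^S(s+\frac{a+1}2,\sigma\times\chi^{-1})}{D^S(s)},\qquad D^S(s)=\prod_{j=1}^nL^S(2s+a+j,\varepsilon^{\epsilon_\chi+n-j}).
\]
The function $D^S$ is finite and non-zero for $\Re s>0$.

For $v\in S$ take test functions $\kappa_1$ on $G(X_a)(F_v)$ and $\kappa_2$ on $G(X)(F_v)$. Average $\kappa_1\otimes\kappa_2$ on the left over $R(F_v)$ against the inverse of the inducing character. This defines an entire smooth section $\Phi_{v,s}$, supported in the open set $P(F_v)(G(X_a)\times G(X))(F_v)$. Given a $K$-finite vector $u\in\sigma_v$, choose $\kappa_2$ so that it fixes $u$ in the representation $\sigma_v\otimes\chi_v^{-1}(\det)$. The local component of $f_s^{\Phi,\varphi}$ is then the entire section
\[
g\longmapsto\int_{Q_a(F_v)}\kappa_1(qg)\,\big(\chi_v(\det)|\det|_v^{s+\rho_{Q_a}}\otimes\sigma_v\big)(q)^{-1}u\;d_rq .
\]
At $s=s_0$ these vectors span a dense subspace of the induced representation, and this subspace is stable under the projections to $K$-types. So it contains each of the finite-dimensional isotypic components. It follows that $f_{v,s}$ is a finite linear combination of such sections, with coefficients holomorphic at $s_0$.

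Together with \eqref{eq:pull}, this gives a finite sum
\[
L^S\big(s+\tfrac{a+1}2,\sigma\times\chi^{-1}\big)\,E_a(g,f_s)=\sum_i\gamma_i(s)\,Z(g,\Phi_s^{(i)},\varphi_i),
\]
where the $\gamma_i$ are holomorphic at $s_0$. The left side has a pole at $s_0$, and the right side has at most a simple pole. Hence the $L$-function is finite at $z_0$, the pole of $E_a(g,f_s)$ is simple, and some $Z$ has a non-zero residue.

By continuity, the same is true of some $Z$ with $K$-finite data. So $m=n+a-2s_0$ lies in $\epsilon_\chi+2\ZZ_{\ge0}$ and some function \eqref{eq:resZ} is non-zero. In particular $\theta_X^Y(\sigma)\ne0$ for some $Y$ of dimension $m$.
\end{proof}

\subsection{From theta lifts to poles}

For $a=1$, the existence of the following pole is contained in \cite[Cor.~3.5]{Wu}, where it is obtained from period integrals.

\begin{prop}\label{prop:up}
Let $m=\LO(\sigma)<n+a$ and $s_0=(n+a-m)/2$. There is a section $f_s$, holomorphic at $s_0$, such that $E_a(g,f_s)$ has a simple pole at $s_0$ with square-integrable residue.
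\end{prop}

\begin{proof}
Choose $Y$ of dimension $m$ and data $\varphi,\phi_2$ with $\varphi'=\theta_X^Y(\cdot\,,\varphi,\phi_2)\ne0$. This is a cusp form, so $\alpha$ may be dropped from \eqref{eq:resZ}. The resulting function $\cR$ is a theta lift of $\varphi'$ to $G(X_a)$. By Rallis' constant term formula \cite[Thm.~I.1.1]{Ral}, written in the mixed model,
\[
\cR_{Q_a}(m_a(t)hg)=\chi(\det t)|\det t|^{m/2}\int_{[G(Y)]}\theta_{X,Y}\big(h,y,(\omega(g)\phi_1)(0,\cdot)\big)\overline{\varphi'(y)}\,dy
\]
for $h\in G(X)(\A)$. Choose $\phi_1$ with $\phi_1(0,\cdot)=\phi_2$. For $t=1$ and $g=1$, the integral of the right side against $\overline{\varphi(h)}$ is $\|\varphi'\|^2$. Hence $\cR\ne0$. Since $m/2=\rho_{Q_a}-s_0$, the constant term $\cR_{B_a}$ has the single exponent $(-z_a,\dots,-z_1)$, evaluated at $s_0$.

By \eqref{eq:resZ}, $\cR$ is the residue of a finite sum $Z_s$ of pullbacks with $K$-finite data. By \eqref{eq:pull}, for $\Re s$ large we have $Z_s=E_a(\cdot,f_s)$ with a $K$-finite section $f_s$. We must show that $f_s$ is holomorphic at $s_0$.

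The section $f_s$ is the term with $j=0$ in \eqref{eq:ct}. The sum of the coordinates of its exponent exceeds that of a shuffle with $j\ge1$ by $j(2s+a-j)$, which is positive at $s_0$. So $f_s$ is extracted from $(Z_s)_{B_a}$ by a combination of left translations with coefficients holomorphic at $s_0$. Therefore $f_s$ continues meromorphically and has at most a simple pole at $s_0$. Its residue is the same combination applied to $\cR_{B_a}$. This is zero, because $(-z_a,\dots,-z_1)$ is the exponent with $j=a$.

Thus $\cR$ is the residue of $E_a$ on a holomorphic section, and in particular it is concentrated on $B_a$. The partial sums of its exponent are $-\half j(2s_0+a-j)<0$ for $1\le j\le a$. So it is square-integrable by Langlands' criterion \cite[I.4.11]{MW}.
\end{proof}

\section{On Optimality of the Bound}\label{sec:opt}

In this section $F=\QQ$ and $E=\QQ(\sqrt{-7})$. The proof of the following theorem does not use Thm.~\ref{thm:arthur}.

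\begin{thm}\label{thm:opt}
Let $s_0\in\half\ZZ$ with $0<s_0<s(n,a)$. There exist $X$ of dimension $n$, a character $\chi$ and a cuspidal representation $\sigma$ such that $s_0$ is a pole of $E_a$ and $\LO(\sigma)>n+a-2s_0$. If $2s_0\ge a$, and in particular if $a=1$, then $s_0$ is the maximal pole.
\end{thm}

For odd $\ell>0$, let $\xi$ be the Hecke character of conductor $(\sqrt{-7})$ with
\[
\xi((x))=\Big(\frac{x}{\sqrt{-7}}\Big)\,\frac{x^\ell}{(x\bar x)^{\ell/2}} .
\]
Then $\epsilon_\xi=1$ and $L(z,\xi)$ is entire. The gamma factor is $\Gamma(z+\ell/2)$ up to an exponential, and the root number is $(-1)^{(\ell-1)/2}$ \cite{GZ}. We take $\ell\equiv3\pmod4$ and $\ell\ge n$. The functional equation gives, for every $S$,
\begin{equation}\label{eq:xi}
L^S(\half,\xi)=0,\qquad L^S(z,\xi)\ne0\quad\text{for }-\tfrac{n-1}2\le z\le-\half .
\end{equation}

\subsection{Construction of $\sigma$}

Put $m=n+a-2s_0$ and $\beta=2s_0+a$. The hypothesis $s_0<s(n,a)$ says that $\beta<m$ and $\beta<n$. Define $b_0$ as follows.
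\begin{enumerate}[(i)]
\item If $2s_0\ge a$, let $b_0=2s_0-a=n-m$.
\item If $2s_0<a$ and $\beta$ is even, let $b_0=0$.
\item If $2s_0<a$ and both $\beta$ and $n$ are odd, let $b_0=1$.
\item If $2s_0<a$, $\beta$ is odd and $n$ is even, let $b_0=0$.
\end{enumerate}
Write $n=b_0+k+b$ with $k\in\{0,1\}$ and $b\equiv\beta+1\pmod2$, and put $d=b_0+k$. In cases (iii) and (iv) we have $k=0$. In every case $n-b_0>\beta$, so
\[
b>\beta\ge b_0+2>d .
\]
If $d>0$, then $b_0\equiv\beta$ and hence $n\equiv k+1\pmod 2$.

\begin{lemma}\label{lem:constr}
For suitable $\ell$ there are $X$, $\chi$ and a cuspidal $\sigma$ with the following properties.
\begin{enumerate}
\item We have $\epsilon_\chi\equiv n+\beta\pmod2$ and
\[
\chi^{-1}\Psi_\sigma=(1,b_0)\boxplus(\eta,k)\boxplus(\xi,b)
\]
for a unitary Hecke character $\eta$.
\item If $k=1$ and $b_0\le1$, then $\eta\ne1$. If $k=1$ and $b_0=0$, then $L(\half,\eta)\ne0$.
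\item If $z\ge(b_0+1)/2$ and $2z\in b+2\ZZ$, then all local factors of $L(\cdot,\sigma\times\chi^{-1})$ are finite at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d=0$, take the definite space with matrix $\sqrt{-7}\cdot I_n$, the trivial representation $\sigma$ and $\chi=\xi^{-1}$. Then (1) is clear and (2) is vacuous. The example of the introduction is the case $n=\ell=3$.

Let $d>0$. Take a definite Hermitian space $W$ of dimension $d$ and a skew-Hermitian space $V$ of dimension $k$. Let $\chi'$ be a splitting character over $G(W)$ for this pair. As $[G(W)]$ is compact, some cuspidal representation $\pi$ of $G(W)$ has a non-zero theta lift to $G(V)$. By \eqref{eq:unr},
\[
\chi'^{-1}\Psi_\pi=(1,b_0)\boxplus(\eta,k).
\]
If $k=1$ and $b_0=0$, then $\epsilon_\eta=1$, and $L(\half,\eta)\ne0$ by Thm.~\ref{thm:rallis}. If $k=b_0=1$ and $\eta=1$, the function $c^S$ of $\pi$ has a double pole at $1$. By Lemma~\ref{lem:ct}(1), this contradicts the simplicity of the positive poles of $E_1$. This proves (2).

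Let $X$ be the sum of $d$ hyperbolic planes and a definite space of dimension $b-d$, whose sign we choose below. For the pair $(X,W)$ use the splitting character $\chi'\xi$ over $G(W)$; it has the required parity because $n\equiv k+1$. Use any admissible $\chi_1$ over $G(X)$, and put $\chi=\chi_1\xi^{-1}$.

For a space of signature $(p,q)$, the compact group $G(W)(\RR)=\mathrm U(d)$ acts in the Fock model on
\[
{\det}^{e}\otimes\mathrm{Sym}\big(\mathrm{St}^{\oplus p}\oplus(\mathrm{St}^*)^{\oplus q}\big).
\]
Here $e$ is constant along the Witt tower, and $e=\pm\ell/2+O(1)$ as $\ell\to\infty$, with a sign independent of $(p,q)$. A highest weight occurring in the symmetric algebra has at most $p$ positive and at most $q$ negative entries \cite{KV}. For large $\ell$, the $d$ entries of the highest weight of $\pi_\infty\otimes\det^{-e}$ are non-zero and of one sign. For $X$ we have $\{p,q\}=\{b,d\}$. Choose the sign of its definite part so that the bound on entries of that sign is $d$.

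At the preceding step of the Witt tower this bound is $d-1$, so the lift of $\pi$ vanishes there. The lift to $G(X)$ is non-zero, because $X$ has Witt index $d$. It is therefore cuspidal. Let $\sigma$ be an irreducible constituent. Then (1) follows from \eqref{eq:unr} and from $\epsilon_\chi\equiv d+1\equiv n+\beta$.

It remains to prove (3). By \cite{KV}, $\sigma_\infty$ is a unitary lowest weight module. Its lowest $K$-type is the product of a fixed character of $\mathrm U(b)$ and a representation of $\mathrm U(d)$ all of whose highest weight entries grow in size with $\ell$. By Harish-Chandra's criterion, $\sigma_\infty$ is a discrete series representation for large $\ell$. For $d=0$ the group is compact. In both cases the archimedean factor is finite at $z>0$.

At a finite place, a pole at $z$ would come from a Godement--Jacquet factor. The cuspidal support of $\sigma_v$ would then contain a character of absolute value $|\ |^{\pm z}$. Apply the last paragraph of Sec.~\ref{sec:known} to the two lifts, or inspect the trivial representation if $d=0$. Every exponent in the cuspidal support either lies in $\half(b-1)+\ZZ$ or has absolute value at most $b_0/2$. So none equals $\pm z$.
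\end{proof}

\subsection{The pole}

By Lemma~\ref{lem:constr}(1),
\begin{equation}\label{eq:cS}
c^S(z)=\frac{\zeta_E^S(z-\frac{b_0-1}2)}{\zeta_E^S(z+\frac{b_0+1}2)}
\left(\frac{L^S(z,\eta)}{L^S(z+1,\eta)}\right)^{k}
\frac{L^S(z-\frac{b-1}2,\xi)}{L^S(z+\frac{b+1}2,\xi)}\cdot
\frac{L^S(2z,\varepsilon^\beta)}{L^S(2z+1,\varepsilon^\beta)} .
\end{equation}
Put $x_0=(b_0+1)/2$ in cases (i)--(iii) and $x_0=0$ in case (iv). At $s=s_0$ we have $z_a=(\beta-1)/2$, and $x_0=z_{r+1}$ for some $0\le r\le a-1$. The coordinates for $E_{a-r}$ at $s_0+r/2$ are $x_0,x_0+1,\dots,(\beta-1)/2$. By parts (1) and (2) of Lemma~\ref{lem:ct}, it suffices to show that $c^S_{a-r}$ has a pole at $s_0+r/2$.

We first check that no factor of $c^S_{a-r}$ vanishes there. Let $z$ be one of the coordinates. Since $b>\beta$, we have $z-(b-1)/2\le-\half$. So the third quotient in \eqref{eq:cS} is non-zero by \eqref{eq:xi}. The second has no zero at $z\ge1$, nor at $z=\half$ by Lemma~\ref{lem:constr}(2). The first has no zero; it is identically $1$ when $b_0=0$. The fourth has no zero at $z\ge\half$. The value $z=0$ occurs only in case (iv), where $k=0$ and we may take $S=\{7,\infty\}$, so that $L^S(0,\varepsilon)\ne0$. Finally, the quotients $\zeta_E^S(z_i+z_j)/\zeta_E^S(z_i+z_j+1)$ have no zero, as $z_i+z_j\ge1$.

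In each case one factor has a pole. If $b_0\ge1$, it is the first quotient at $z=x_0$. If $b_0=0$ in case (i) or (ii), then $\beta$ is even, and it is the fourth quotient at $z=\half$. In case (iv) it is $\zeta_E^S(z_i+z_j)$ for the coordinates $0$ and $1$. Hence $s_0$ is a pole of $E_a$.

\subsection{Vanishing of the theta lifts}

Suppose that $m'=\LO(\sigma)\le m$, and put $z=\half(|n-m'|+1)$. We have $m'<2n$, since $m<n+a$ and $a<n$. Also
\[
|n-m'|\equiv\beta\equiv b-1\pmod2,\qquad |n-m'|\ge b_0 .
\]
The inequality follows from $m'\le m$ in case (i) and from parity in case (iii); it is trivial in the other cases. By Lemma~\ref{lem:constr}(3), the complete $L$-function has the same order at $z$ as
\[
\prod_{j\in J_{b_0}}\zeta_E^S(\cdot+j)\cdot L^S(\cdot,\eta)^k\cdot\prod_{j\in J_b}L^S(\cdot+j,\xi).
\]
The first product is holomorphic at $z$ unless $|n-m'|=b_0\ge1$, in which case it has a simple pole. The middle factor is holomorphic at $z$: a pole would need $z=1$, hence $b_0\le1$, and then $\eta\ne1$. The last product is entire, and it contains $L^S(\half,\xi)=0$ whenever $|n-m'|<b$.

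Since $b_0<b$, the $L$-function has no pole at $z$. So $m'\ge n$ by Thm.~\ref{thm:rallis}. Now $m'-n\le a-2s_0<b$, so the last product vanishes at $z$. By Thm.~\ref{thm:rallis} again, this zero must be cancelled by a pole, which means $m'-n=b_0\ge1$. As $m\le n$ in case (i), we are in case (iii) and $m'=n+1$.

Let $\sigma'$ be an irreducible constituent of the cuspidal theta lift of $\sigma$ in dimension $n+1$. By \eqref{eq:unr},
\[
\chi_2^{-1}\Psi_{\sigma'}=(1,1)\boxplus(1,1)\boxplus(\xi,b).
\]
The function $c^S$ for $(\sigma',\chi_2)$ is \eqref{eq:cS} multiplied by $\zeta_E^S(z)/\zeta_E^S(z+1)$. We showed that \eqref{eq:cS} has a pole at $x_0=1$, so this function has a double pole there. By Lemma~\ref{lem:ct}(1), this contradicts the simplicity of the positive poles of $E_1$. Hence $\LO(\sigma)>m$.

\subsection{Maximality}

Assume that we are in case (i), so that $x_0=s_0-(a-1)/2\ge\half$. By Lemma~\ref{lem:ct}(3), a pole of $E_a$ to the right of $s_0$ gives a pole $z>x_0$ of $E_1$. The residue at $z$ is square-integrable.

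Choose a place $w$ of $E$ over a split prime, at which the data and the residue are unramified. If $k=1$ and $b_0=0$, require also that $\eta_w\ne1$. We have $\xi_w\ne1$, because a generator of $w$ is prime to its conjugate. After twisting by $\chi_w^{-1}$, we obtain an unramified unitary representation of $\GL_{n+2}(E_w)$ with Satake characters
\[
|\ |^{\pm z},\qquad |\ |^j\ (j\in J_{b_0}),\qquad \eta_w\ (\text{if }k=1),\qquad \xi_w|\ |^j\ (j\in J_b).
\]
By \cite{Tad}, this multiset is a union of strings $\{\nu|\ |^{e+j}:j\in J_c\}$ with $\nu$ unitary and $|e|<\half$. As $z>\half$, the character $|\ |^z$ is not the lowest member of its string. So $|\ |^{z-1}$ is in the list.

It is not $|\ |^{-z}$, since $z\ne\half$. It is not $|\ |^j$ with $j\in J_{b_0}$, since $j\le x_0-1$. It is not of the form $\xi_w|\ |^j$, since $\xi_w\ne1$. If it were $\eta_w$, then $z=1$, so that $b_0=0$ and $\eta_w=1$, which we excluded. This contradiction completes the proof of Thm.~\ref{thm:opt}. \qed

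\subsection{A local obstruction}\label{sec:local}

The failure of \eqref{eq:wu} can also be caused by a single local factor. The relevant difference between the $L$-factors of a representation and those of its Arthur parameter was studied by M\oe glin \cite{Moe11}.

Let $X$ have matrix $\sqrt{-7}\cdot\mathrm{diag}(1,1,1,3)$ and let $\sigma$ be trivial. Let $\chi$ be the everywhere unramified character with $\chi((x))=(x/\bar x)^4$. Then $\epsilon_\chi=0$, $L(z,\chi^{-1})=L(z,\chi)$, and $\chi_v=1$ at every finite non-split place. Since $L^S(-1,\chi)\ne0$, the function
\[
c^S(z)=\frac{L^S(z-\frac32,\chi)}{L^S(z+\frac52,\chi)}\cdot\frac{\zeta^S(2z)}{\zeta^S(2z+1)}
\]
has a pole at $\half$. So $\half$ is a pole of $E_1$.

At a finite place where $G(X)$ is quasi-split, the local factor of $\sigma$ is $\prod_{j\in J_4}L_v(z+j,\chi)$. At the other finite places, which include $3$, the two terms with $j=\pm\half$ are replaced by the factor of a tempered representation. The archimedean component is tempered as well. Hence $L(z,\sigma\times\chi^{-1})$ is holomorphic for $\Re z>0$. It vanishes at $\half$, where the omitted factor $L_3(z-\half,\chi)$ has a pole. By Thm.~\ref{thm:rallis}, $\LO(\sigma)\ge6$.

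The $L$-function is non-zero at $\frac32$, because the finite part of $L(z,\chi)$ is non-zero at $z=0,1,2,3$. Let $Y=\pm\mathrm{diag}(1,1,1,1,1,-1)$. This space is split at all finite places, and the local lifts of $\sigma$ are non-zero there: at a non-split place $\sigma_v$ already occurs for the zero space, and at a split place we use $\dim Y\ge n$. For one choice of the sign, the Fock model shows that the real lift is non-zero too.

By \cite[Thm.~1.3(iii)]{GQT}, non-vanishing of all these local lifts and of $L(\frac32,\sigma\times\chi^{-1})$ gives a non-zero global lift to some Hermitian space of dimension $6$. Thus $\LO(\sigma)=6$. By Prop.~\ref{prop:par}(4), the pole $s_0=\half$ is maximal. So $\LO(\sigma)=n+1+2s_0$, and the lower bound in Cor.~\ref{cor:dich} is attained.

\end{document}
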